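\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liet}{{\mathfrak t}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liec}{{\mathfrak c}}
\newcommand{\tplus}{{\mathfrak t}^*_+}
\newcommand{\KP}{K^{(P)}}
\newcommand{\LP}{L^{(P)}}
\newcommand{\RP}{R^{(P)}}
\newcommand{\EP}{E^{(P)}}
\newcommand{\FP}{{\mathcal F}^{(P)}}
\newcommand{\kP}{{\mathfrak k}^{(P)}}
\newcommand{\kPs}{{\mathfrak k}^{(P)*}}
\newcommand{\kplus}{{\mathfrak k}^{(P)*}_+}
\newcommand{\GU}{\overline{G/U}^{\,\mathrm{aff}}}
\newcommand{\ximp}{X_{\mathrm{impl}}^{K,K^{(P)}}}
\newcommand{\tkimp}{(T^*K)_{\mathrm{impl}}^{K,K^{(P)}}}
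\newcommand{\cala}{{\mathcal A}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\caly}{{\mathcal Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Parabolic symplectic implosion and positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Symplectic implosion does for certain quotients by unipotent groups what
symplectic reduction does for quotients by reductive groups: it describes them
by means of a compact group and a moment map. It was introduced by Guillemin,
Jeffrey and Sjamaar \cite{GJS}, whose construction corresponds to a maximal
unipotent subgroup of a complex reductive group $G$. Kirwan \cite{Kir} extended
it to the unipotent radical $U$ of an arbitrary parabolic subgroup $P$. In both
settings the link with algebraic geometry comes from one universal example, the
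cotangent bundle of a maximal compact subgroup $K$ of $G$.

The main theorem of \cite{Kir} (Theorem 3.12 there) says that the implosion of
$T^*K$ determined by $P$ is equivariantly homeomorphic to the affine variety
$\GU = \Spec \calo(G)^U$, by a map which respects moment maps. Our purpose is
to give a short and elementary proof of this theorem, including the
construction of the map. The result is Theorem \ref{main} below. The proof
applies directly to every compact connected $K$, and it assumes only textbook
facts about Lie groups and their representations.

When $P$ is a Borel subgroup the homeomorphism has an explicit formula
(\cite{GJS} $\S$6). In general it is obtained by inverting a moment map, and
the difficulty is to control this inverse, and the stabilisers of its values,
on the boundary of $G/U$. The proof in \cite{Kir} applies Atiyah's theorem on
torus orbit closures \cite{Atiyah} to a projective completion and passes from
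the Fubini--Study moment map to the flat one. It then glues the resulting
homeomorphisms over all maximal tori of $K \cap P$, and finds the stabilisers
face by face from the orbit decomposition. Parts of the problem have also been
treated by other methods. Arzhantsev and Timashev \cite{AT} found the orbits
and stabilisers in $\GU$ algebraically, in terms of the subdiagrams which we
call $I$ below. Martens and Thaddeus (\cite{MT} Appendix B) gave polar
decompositions and sections of the moment map for normal reductive monoids;
compare also Paradan \cite{Paradan} $\S$3.

We shall use none of these results, and shall need no compactification,
convexity theorem or classification of orbits. Up to unitary factors, each
point of $\GU$ is a diagonal matrix $a$ with entries $a_j \geq 0$. If $\zeta$
is its image under the moment map, and $N$ is a normalised root vector for a
positive root $\alpha$, then
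$$\zeta(\alpha^\vee) = \sum_{j,l} (a_j^2 - a_l^2)\,|N_{jl}|^2 .$$
This is a routine trace computation. The point is that \emph{every term on the
right is nonnegative}, whether or not $a$ is on the boundary and whether or not
$\alpha$ is a root of the Levi subgroup. Hence $\zeta$ is dominant and its
stabiliser in $K$ commutes with $a$. This one observation takes the place of
the gluing argument, and it also explains which subgroup is collapsed by the
implosion.

Several other ingredients are borrowed, although we prove them all. The matrix
model of $\S$2.2 is that of \cite{AT} and \cite{Kir}, and polar decomposition
is used as in \cite{Kir,MT,Paradan}. Lemma \ref{signs} is a quantitative form
of the sign argument for uniqueness in Birch's theorem (see
\cite{Birch,MFR}); its infinitesimal counterpart is Stewart's bound for
weighted pseudoinverses \cite{Stewart}. The minimisation in Corollary
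\ref{section} is the usual existence proof for Birch's theorem, and the last
step of Lemma \ref{stab} is modelled on \cite{GJS} Lemma 6.2.

In $\S$2 we set up the two spaces which are to be identified. The proof is in
$\S$3, which closes with an example for $K = SU(3)$.

\subsection{Index of notation}

The main symbols, and the places where they are defined, are listed here.

\medskip

$K, T, G, P, U, \LP, \KP, R, S, \RP, S_P, \tplus, \kplus$ \hfill $\S$2.1

$K_\zeta, R_\zeta, S_\zeta, \tau, I, D_\zeta, \ximp$ \hfill $\S$2.1

$\Pi, V, v_\varpi, p, \EP, \GU, \mu_K, \mu_P$ \hfill $\S$2.2

$\liec, \cala, \caly, n, \lambda_j, a_j, \mu$ \hfill $\S$2.3

$\FP$ \hfill $\S$3.1

\section{Imploded cross-sections and affine completions}

\subsection{Implosion for a parabolic subgroup}

Let $K$ be a compact connected Lie group with maximal torus $T$ and
complexification $G$. An invariant inner product on its Lie algebra $\liek$
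allows us to view the dual of any subalgebra as a subspace of $\liek^*$. For
$\zeta \in \liek^*$ and $\xi \in i\liek$ we write $\zeta(\xi)$ for the pairing
of $\zeta$ with $i\xi$. Weights are elements of $\liet^*$, normalised so that
$\xi \in i\liet$ acts on a vector of weight $\lambda$ by the real number
$\lambda(\xi)$. Fix a set $S$ of simple roots in the root system $R$, with
closed positive chamber $\tplus$, and let $\alpha^\vee \in i\liet$ denote the
coroot of $\alpha \in R$.

Let $P = \LP U$ be the standard parabolic subgroup of $G$ given by a subset
$S_P \subseteq S$. Its Levi subgroup $\LP$ is the complexification of
$\KP = K \cap P$, and has root system $\RP$ with simple roots $S_P$. The Lie
algebra of its unipotent radical $U$ is the sum of the root spaces
$\lieg_\alpha$ for the positive roots $\alpha \notin \RP$. Put
$$\kplus = \Ad^*(\KP)\,\tplus \ \subseteq \ \kPs .$$

For $\zeta \in \tplus$ the coadjoint stabiliser $K_\zeta$ is connected and
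equals $T\,[K_\zeta,K_\zeta]$. Its root system is
$R_\zeta = \{\alpha \in R : \zeta(\alpha^\vee) = 0\}$, and its simple factors
correspond to the connected components of $S_\zeta = S \cap R_\zeta$ in the
Dynkin diagram.

\begin{defn} \label{defD} (\cite{Kir} Definition 3.9.)
For $\zeta \in \tplus$ let $\tau$ be the open face of $\tplus$ with closure
$$\bar\tau = \{ \eta \in \tplus : \eta(\alpha^\vee) = 0 \mbox{ for all }
\alpha \in R_\zeta \setminus \RP \},$$
and let $K_\zeta(P)$ be the common stabiliser of the points of $\tau$. Set
$$D_\zeta = [K_\zeta(P),K_\zeta(P)], \qquad
D_{\Ad^*(h)\zeta} = h D_\zeta h^{-1} \quad (h \in \KP).$$
\end{defn}

This is easily read off from the Dynkin diagram. A dominant $\eta$ is
orthogonal to a root exactly when it is orthogonal to all the simple roots in
the support of that root, and the supports of roots are the nonempty connected
subsets of $S$ (\cite{Bou} Chapter VI, $\S$1.6). The simple roots orthogonal to
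$\tau$ therefore form the set
$$I = \mbox{the union of the components of $S_\zeta$ not contained in $S_P$,}$$
and $D_\zeta$ is the product of the corresponding simple factors of $K_\zeta$.
In particular $D_\zeta$ is normal in $K_\zeta$, so the second formula in
Definition \ref{defD} is unambiguous.

\begin{defn} \label{defimp} (\cite{Kir} Definition 3.11.)
The \emph{$\KP$-imploded cross-section} $\ximp$ of a Hamiltonian $K$-manifold
$X$ with moment map $\mu_X$ is the topological quotient of $\mu_X^{-1}(\kplus)$
in which the class of $x$ is its orbit under $D_{\mu_X(x)}$. For the right
action of $K$ on $T^*K \cong K \times \liek^*$ this is
$$\tkimp = (K \times \kplus)/\!\approx ,$$
where $(k,\zeta) \approx (k',\zeta')$ means that $\zeta = \zeta'$ and
$k^{-1}k' \in D_\zeta$. On this space $g \in K$ acts from the left and
$h \in \KP$ from the right, by
$g(k,\zeta)h = (gkh, \Ad^*(h^{-1})\zeta)$.
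\end{defn}

\subsection{The affine completion as a variety of matrices}

For each dominant weight $\lambda$ let $V_\lambda$ be the irreducible
$G$-module with that highest weight, equipped with a $K$-invariant Hermitian
inner product and a unit highest weight vector $v_\lambda$. The $\LP$-module
$V_\lambda^U$ is irreducible, since any highest weight vector in it is also one
for $G$. Choose a finite set $\Pi$ of generators for the monoid of dominant
weights; it also generates $\tplus$ as a convex cone. Put
$$V = \bigoplus_{\varpi \in \Pi} V_\varpi, \qquad
\EP = \bigoplus_{\varpi \in \Pi} \Hom(V_\varpi^U, V_\varpi).$$
We regard elements of $\EP$ as operators on $V$ which vanish on $(V^U)^\perp$,
and we denote elements of $G$ and $\lieg$ and their actions on $V$ by the same
letters. Thus $K$ acts by unitary operators and $i\liek$ by Hermitian ones. The
orthogonal projection $p$ onto $V^U$ lies in $\EP$ and commutes with $\LP$.
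Multiplication of operators gives a left action of $G$ and a right action of
$\LP$ on $\EP$.

The map $g \mapsto gp$ identifies $\GU = \Spec\calo(G)^U$ with the closure of
$Gp$ in $\EP$ (see \cite{Gr} or \cite{AT}). Indeed the Peter--Weyl theorem
expresses $\calo(G)^U$ as the sum of the irreducible $G \times \LP$-modules
$V_\lambda^* \otimes V_\lambda^U$. The summand indexed by $\lambda$ contains
the function $f_\lambda(g) = \langle g v_\lambda, v_\lambda \rangle$, and
$f_\lambda f_\nu = f_{\lambda+\nu}$. The image of $\calo(\EP)$ in $\calo(G)^U$
is an invariant subalgebra containing $f_\varpi$ for each $\varpi \in \Pi$, so
it is the whole algebra. As $Gp$ is an orbit, its Zariski and classical
closures agree.

Give $\EP$ the inner product $\langle x,y \rangle = \Tr(xy^*)$ and the flat
K\"ahler form $\omega = -2\,\mathrm{Im}\langle\ ,\ \rangle$. If $A$ is a
Hermitian operator on $\EP$, then the derivative of $\langle Ax,x \rangle$ in
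the direction $y$ is $\omega(y,iAx)$. So the actions of $K$ and $\KP$ have
moment maps
$$\mu_K(x)(\xi) = \Tr(xx^*\xi) \quad (\xi \in i\liek), \qquad
\mu_P(x)(\xi) = \Tr(x^*x\,\xi) \quad (\xi \in i\kP).$$
For $k \in K$ and $h \in \KP$ they satisfy
\begin{equation} \label{equiv}
\mu_K(kxh) = \Ad^*(k)\mu_K(x), \qquad \mu_P(kxh) = \Ad^*(h^{-1})\mu_P(x).
\end{equation}

\begin{rem} \label{compare}
In \cite{Kir} Theorem 3.12 the group $K$ is semisimple and simply connected and
$\Pi$ consists of the fundamental weights. Our $\EP$ is then the Hermitian
space used there, and $p$ is the vector written there as
$\sum_\varpi v_\varpi^{(P)}$. Rescaling $\omega$ by a positive constant merely
rescales $\zeta$ in what follows. If the right action of $\KP$ is converted to
a left action, then $\mu_P$ changes sign.
\end{rem}

\subsection{Positive matrices}

Let $\liec = \{ \xi \in i\liet : \alpha(\xi) \geq 0 \mbox{ for all }
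\alpha \in S_P \}$, and consider the closed sets
$$\cala = \overline{\exp(\liec)\,p} \ \subseteq \
\caly = \overline{\exp(i\kP)\,p} \ \subseteq \ \EP .$$
Their elements are positive semidefinite Hermitian operators on $V$. We have
$G = KP = K\exp(i\kP)U$ and $i\kP = \Ad(\KP)\liec$. Since $K$ and $\KP$ are
compact, taking closures gives
\begin{equation} \label{sweep}
\GU = K\caly, \qquad \caly = \{ hah^{-1} : h \in \KP,\ a \in \cala \}.
\end{equation}

Choose an orthonormal basis $(u_j)$ of $V$ consisting of weight vectors, with
weights $\lambda_j$, such that $u_1,\ldots,u_n$ is a basis of $V^U$ containing
every $v_\varpi$. For $\xi \in i\liet$ the matrix $\exp(\xi)p$ is diagonal,
with $j$th entry $e^{\lambda_j(\xi)}$ if $j \leq n$ and $0$ if $j > n$. Root
vectors have zero diagonal, so any real diagonal matrix $a \in \EP$, with
entries $a_j$, satisfies
\begin{equation} \label{diag}
\mu_K(a) = \mu_P(a) = \sum_{j \leq n} a_j^2\, \lambda_j \ \in \ \liet^* .
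\end{equation}
This applies to all $a \in \cala$. By (\ref{equiv}) and (\ref{sweep}) the maps
$\mu_K$ and $\mu_P$ therefore agree on $\caly$. We call their common
restriction $\mu$; it satisfies $\mu(hyh^{-1}) = \Ad^*(h)\mu(y)$ for
$h \in \KP$.

\section{The universal imploded cross-section}

In view of (\ref{sweep}) there are two things to do: to parametrise $\caly$ by
$\mu$, and to find the stabilisers in $K$ of its points.

\subsection{Inverting the moment map}

\begin{lemma} \label{signs}
There is a constant $C$ such that all $a,b \in \cala$ satisfy
$$\sum_{j \leq n} |a_j^2 - b_j^2| \ \leq \ C\, \|\mu(a) - \mu(b)\| .$$
\end{lemma}

\begin{proof}
As $\theta$ runs over $i\liet$, the numbers
$\lambda_1(\theta),\ldots,\lambda_n(\theta)$ display only finitely many
patterns of signs $+,0,-$. Choose one $\theta$ for each pattern, scaled so that
$|\lambda_j(\theta)| \geq 1$ whenever $\lambda_j(\theta) \neq 0$, and let $C$
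be the largest of their norms. By continuity we may assume that
$a = \exp(\xi)p$ and $b = \exp(\xi')p$. Then $a_j^2 - b_j^2$ has the sign of
$\lambda_j(\xi - \xi')$. With the $\theta$ chosen for this pattern,
$$\sum_{j \leq n} |a_j^2 - b_j^2| \leq
\sum_{j \leq n} (a_j^2 - b_j^2)\lambda_j(\theta)
= (\mu(a) - \mu(b))(\theta) \leq C\,\|\mu(a) - \mu(b)\|,$$
as required.
\end{proof}

\begin{lemma} \label{commute}
If $a \in \cala$ then $\zeta = \mu(a)$ lies in $\tplus$, and every element of
$K_\zeta$ commutes with $a$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a positive root. Choose $N \in \lieg_\alpha$ so that its
adjoint $N^* \in \lieg_{-\alpha}$ satisfies $[N,N^*] = \alpha^\vee$, and put
$N_{jl} = \langle Nu_l,u_j \rangle$. We claim that
$$N_{jl} \neq 0 \ \Longrightarrow \ a_j \geq a_l .$$
It is enough to check this for $a = \exp(\xi)p$ with $\xi \in \liec$. If
$l > n$ then $a_l = 0$ and the claim is clear. If $l \leq n$ then $N$ does not
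annihilate $V^U$, so $\alpha \in \RP$. Hence $N$ preserves $V^U$, so that
$j \leq n$ and $a_j = e^{\alpha(\xi)} a_l \geq a_l$. This proves the claim.

It follows that every term is nonnegative in the sum
$$\zeta(\alpha^\vee) = \Tr\big(a^2(NN^* - N^*N)\big)
= \sum_{j,l} (a_j^2 - a_l^2)\,|N_{jl}|^2 .$$
Thus $\zeta \in \tplus$. If $\zeta(\alpha^\vee) = 0$ then $a_j = a_l$ whenever
$N_{jl} \neq 0$, so $a$ commutes with $N$ and with $N^*$. Being diagonal, $a$
also commutes with $\liet$. It therefore commutes with the Lie algebra of the
connected group $K_\zeta$, and hence with $K_\zeta$.
\end{proof}

\begin{corollary} \label{section}
The map $\mu$ is a homeomorphism from $\caly$ onto $\kplus$.
\end{corollary}

\begin{proof}
By (\ref{sweep}) and Lemma \ref{commute} the image lies in $\kplus$.

Suppose that $\mu(hah^{-1}) = \mu(h'b\,h'^{-1})$ with $a,b \in \cala$ and
$h,h' \in \KP$. Then $\mu(a)$ and $\mu(b)$ are dominant and conjugate, so they
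have a common value $\zeta$, and $h^{-1}h' \in K_\zeta$. Lemma \ref{signs}
gives $a = b$, and then Lemma \ref{commute} gives $hah^{-1} = h'b\,h'^{-1}$.
So $\mu$ is injective.

Lemma \ref{signs} with $b = p$ shows that
$\|y\|^2 \leq n + C\|\mu(p)\| + C\|\mu(y)\|$ for $y \in \cala$, and by
conjugation this holds for all $y \in \caly$. So $\mu$ is proper, and is
therefore a homeomorphism onto a closed $\KP$-invariant subset of $\kplus$.

It remains to show that the image contains every interior point $\zeta$ of
$\tplus$. For small $\epsilon > 0$ the point
$\zeta - \epsilon\sum_{j \leq n}\lambda_j$ is dominant, and so is a nonnegative
combination of elements of $\Pi$. Thus $\zeta = \sum_{j \leq n} c_j\lambda_j$
with every $c_j > 0$. The function
$$\xi \mapsto \sum_{j \leq n}
\Big( \tfrac12\, e^{2\lambda_j(\xi)} - c_j\lambda_j(\xi) \Big)$$
attains a minimum on $i\liet$, because $\frac12 e^{2s} - c_j s \to +\infty$ as
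$s \to \pm\infty$ and $\lambda_1,\ldots,\lambda_n$ span $\liet^*$. At the
minimum its derivative vanishes, which by (\ref{diag}) says that
$\mu(\exp(\xi)p) = \zeta$.
\end{proof}

We can now define, exactly as in \cite{Kir} $\S$3.2, a continuous map
$$\FP : K \times \kplus \to \GU, \qquad \FP(k,\zeta) = k\,\mu^{-1}(\zeta).$$

\subsection{Stabilisers and the main theorem}

\begin{lemma} \label{stab}
If $y \in \caly$ and $\zeta = \mu(y)$ then $\{k \in K : ky = y\} = D_\zeta$.
\end{lemma}

\begin{proof}
After conjugating by $\KP$ we may assume that $y = a \in \cala$, so that
$\zeta \in \tplus$. Let $\tau$ and $I$ be as in $\S$2.1. The equation $ka = a$
says that $k$ fixes the subspace $aV \subseteq V^U$ pointwise.

\medskip
\noindent (i) \emph{$D_\zeta$ fixes $aV$ pointwise.} By Lemma \ref{commute} the
space $aV$ is a representation of $K_\zeta$. Each simple factor of $D_\zeta$
has a simple root $\alpha \notin S_P$, and $\lieg_\alpha$ annihilates $V^U$.
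The complexified Lie algebra of this factor is simple and acts on $aV$ with
nonzero kernel, so it acts by zero.

\medskip
\noindent (ii) \emph{$aV$ contains $v_\varpi$ for every
$\varpi \in \Pi \cap \bar\tau$.} Write $a = \lim_m \exp(\xi_m)p$ with
$\xi_m \in \liec$. For $j \leq n$ we have
$\lambda_j(\xi_m) \to \log a_j \in [-\infty,\infty)$. As $\Pi$ generates
$\tplus$, the sequence $\nu(\xi_m)$ is bounded above for each $\nu \in \tplus$.
Moreover $\zeta(\xi_m) = \sum_{a_j > 0} a_j^2\,\lambda_j(\xi_m)$ has a finite
limit.

Let $\delta$ be the sum of the positive roots supported in
$J = S_\zeta \setminus I$. Then $\delta(\alpha^\vee) = 2$ for $\alpha \in J$,
while $\delta(\alpha^\vee) = 0$ for $\alpha \in I$ because $I$ is orthogonal to
$J$. Hence $\eta = \zeta + \epsilon\delta$ lies in $\tau$ for small
$\epsilon > 0$. Since $J \subseteq S_P$ we have $\delta(\xi_m) \geq 0$, so
$\eta(\xi_m)$ is bounded below. If $\varpi \in \Pi \cap \bar\tau$ then
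$\nu = \eta - c\varpi$ is dominant for small $c > 0$, and therefore
$$c\,\varpi(\xi_m) = \eta(\xi_m) - \nu(\xi_m)$$
is bounded below. So $av_\varpi = \lim_m e^{\varpi(\xi_m)}v_\varpi$ is a
nonzero multiple of $v_\varpi$.

\medskip
\noindent (iii) \emph{If $k \in K$ fixes $v_\varpi$ for every
$\varpi \in \Pi \cap \bar\tau$ then $k \in D_\zeta$.} As $\bar\tau$ is a face
of $\tplus$, these $\varpi$ generate both the cone $\bar\tau$ and the monoid of
weights in it. We have $\varpi(\xi) = \langle \xi v_\varpi,v_\varpi \rangle$
for all $\xi \in i\liek$, so $\Ad^*(k)$ fixes each of them. Hence
$k \in K_\zeta(P) = TD_\zeta$, and by (i) and (ii) we may assume that
$k \in T$. Then every weight in $\bar\tau$, regarded as a character of $T$, is
trivial on $k$. Any character of the torus $K_\zeta(P)/D_\zeta$ is given on $T$
by a weight orthogonal to $I$. Such a weight is a difference of two weights in
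$\bar\tau$, as we see by adding to it a large multiple of a weight in $\tau$.
So all characters of this torus are trivial on $k$, and $k \in D_\zeta$.

\medskip
By (i) the stabiliser contains $D_\zeta$, and by (ii) and (iii) it is no
larger.
\end{proof}

\begin{theorem} \label{main} {\rm (Kirwan \cite{Kir} Theorem 3.12.)}
The map $\FP$ descends to a homeomorphism
$$\tkimp \ \longrightarrow \ \GU \subseteq \EP$$
which is equivariant for $K \times \KP$. Under this homeomorphism the moment
map $(\mu_K,\mu_P)$ of $\EP$ takes the class of $(k,\zeta)$ to
$(\Ad^*(k)\zeta,\ \zeta)$.
\end{theorem}

\begin{proof}
Corollary \ref{section} identifies $\FP$ with the multiplication map
$K \times \caly \to \GU$. This is surjective by (\ref{sweep}), and it is proper
because $\|ky\| = \|y\|$, so it is a topological quotient map. If $ky = k'y'$
then
$$y^2 = (ky)^*(ky) = (k'y')^*(k'y') = y'^2,$$
and $y = y'$ by uniqueness of positive semidefinite square roots. By Lemma
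\ref{stab} the fibres of $\FP$ are thus exactly the equivalence classes of
$\approx$, and we obtain the homeomorphism.

For $y = \mu^{-1}(\zeta)$, $g \in K$ and $h \in \KP$ we have
$$\FP(gkh,\Ad^*(h^{-1})\zeta) = gkh\,(h^{-1}yh) = g\,\FP(k,\zeta)\,h,$$
which is the equivariance. Finally (\ref{equiv}) gives
$\mu_K(ky) = \Ad^*(k)\zeta$ and $\mu_P(ky) = \zeta$.
\end{proof}

The description of other imploded cross-sections as symplectic quotients
(\cite{Kir} Corollary 3.14) follows at once. With our signs, the factor $\GU$
in this quotient carries the form $-\omega$.

\begin{corollary}
For any Hamiltonian $K$-manifold $X$ the space $\ximp$ is homeomorphic to
$Z/K$, where $K$ acts diagonally on
$$Z = \{ (z,x) \in \GU \times X : \mu_K(z) = \mu_X(x) \}.$$
\end{corollary}

\begin{proof}
By Corollary \ref{section}, projection to $X$ identifies the closed subset
$Z \cap (\caly \times X)$ of $Z$ with $\mu_X^{-1}(\kplus)$. This subset meets
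every $K$-orbit in $Z$, and $K$ is compact, so its map to $Z/K$ is a closed
continuous surjection. By Theorem \ref{main}, two of its points $(y,x)$ and
$(y',x')$ lie in the same orbit exactly when $y' = y$ and
$x' \in D_{\mu_X(x)}\,x$.
\end{proof}

\begin{ex}
Take $K = SU(3)$ with simple roots $\alpha_1,\alpha_2$, and let
$S_P = \{\alpha_1\}$, so that $\KP \cong U(2)$. With
$V = \CC^3 \oplus \Lambda^2\CC^3$, the space $V^U$ has basis
$e_1,\ e_2,\ e_1 \wedge e_2$. The set $\cala$ consists of the matrices $a$ with
diagonal entries $(s,t,st)$ in this basis, where $s \geq t \geq 0$. By
(\ref{diag}) the point $\zeta = \mu(a)$ is given by
$$\zeta(\alpha_1^\vee) = s^2 - t^2, \qquad
\zeta(\alpha_2^\vee) = t^2(1 + s^2).$$
The two walls of the chamber behave differently, although on both of them
$K_\zeta \cong U(2)$ commutes with $a$. If $s > t = 0$ then
$I = \{\alpha_2\}$ and $aV = \CC e_1$, so the stabiliser of $a$ is
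$D_\zeta = SU(2)$. If $s = t > 0$ then $I$ is empty and $aV = V^U$, so the
stabiliser is trivial and nothing is collapsed. On this second wall the
perturbation $\zeta + \epsilon\delta$ in Lemma \ref{stab} is
$\zeta + \epsilon\alpha_1$, which lies in the interior of the chamber.
\end{ex}

\end{document}
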